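\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Gr}{\mathscr{K}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spe}{\mathfrak{spe}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
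\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\setcounter{tocdepth}{1}

\title[Recovering a supergroup]{Recovering a supergroup from its Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Grothendieck ring of a connected complex algebraic supergroup, with its basis of simple modules, determines the weight lattice, the Weyl group and all irreducible characters. Up to three explicit ambiguities, it also determines the non-abelian composition factors of the Lie superalgebra. It characterizes $GL(m|n)$ and $Q(n)$ modulo the unipotent radical. On the other hand, semisimple quasireductive supergroups with the same ring can vary over the realization space of an arbitrary matroid.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Grothendieck rings and restriction}
Let $G$ be a connected affine algebraic supergroup over $\CC$, with Lie superalgebra $\fg$. Write $\Gr(G)$ for the Grothendieck ring of finite-dimensional $G$-modules, $\xi$ for the class of $\Pi\CC$, and $\Gr_+(G):=\Gr(G)/(\xi-1)$. The classes of simple modules form a basis of each of these rings. A \emph{based isomorphism} is a ring isomorphism which matches these bases. Thus a based ring records only the multiplicities $[L\otimes L':L'']$.

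These rings are usually studied by restriction to a Cartan subalgebra. Sergeev and Veselov \cite{SV} described them in this way for the basic classical superalgebras; see also \cite{G}. For quasireductive $\fg$, Gorelik, Serganova and Sherman \cite{GSS} use the full Cartan subalgebra $\fh$. The multiplication of $\fh$-modules is governed by the ranks of the forms $F_\lambda(x,y)=\lambda([x,y])$ on $\fh_{\ol 1}$.

Here we treat the inverse problem: how much of this data, and of $G$ itself, can be read off from the based ring? A connected reductive group is determined by its based ring, by theorems of McMullen \cite{Mc}, Handelman \cite{Ha}, and Kazhdan, Larsen and Varshavsky \cite{KLV}. For supergroups, tensor products of simple modules are not semisimple and there is no Levi decomposition. The literal analogue is also false, since $SOSp(1|2n)$ and $SO(2n+1)$ have the same based ring \cite{RS}.

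\subsection{Recovering the characters}
Let $X$ be the character lattice of a maximal torus $T$ of $G_0$, and let $W$ be the Weyl group. Set $\ch M=\sum_\mu \dim M_\mu\, e^\mu$, where $\dim$ is the total dimension. Primes refer to a second supergroup $G'$. The following is proved in Section \ref{sec-positive}.

\begin{theorem}\label{thm-characters}
Let $G,G'$ be connected supergroups and let $\Phi:\Gr_+(G)\to\Gr_+(G')$ be a based isomorphism. There is an isomorphism $\varphi:X\to X'$ such that $\varphi W\varphi^{-1}=W'$ and
\[
\ch\Phi(L)=\varphi(\ch L)\quad\text{for every simple $G$-module }L.
\]
If $G,G'$ are quasireductive and $\Phi$ comes from a based isomorphism $\Gr(G)\to\Gr(G')$, then also $\rank F_\lambda=\rank F'_{\varphi(\lambda)}$ for every extremal weight $\lambda$ of a simple module.
\end{theorem}

\subsection{Recovering the composition factors}
A composition series of $\fg$ is a chain of subalgebras, each an ideal in the next, with simple or one-dimensional quotients. For simple Lie superalgebras we write $\fs\approx\fs'$ if $\fs\cong\fs'$ or if $\{\fs,\fs'\}$ is one of the following pairs:
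\begin{enumerate}
\item[(E1)] $\osp(2m+1|2n)$ and $\osp(2n+1|2m)$, with $m,n\geq0$;
\item[(E2)] $S(n)$ and $\widetilde S(n)$, with $n\geq 4$ even;
\item[(E3)] $D(2,1;\alpha)$ and $D(2,1;\alpha')$, with $\alpha,\alpha'\notin\QQ$.
\end{enumerate}
Our main result is proved in Sections \ref{sec-normal} and \ref{sec-simple}. It does not assume quasireductivity, and it includes the Cartan type superalgebras.

\begin{theorem}\label{thm-factors}
Let $G,G'$ be connected supergroups with $\Gr_+(G)\cong\Gr_+(G')$ as based rings. Then there is a bijection $\fs\mapsto\fs'$ between the non-abelian composition factors of $\fg$ and of $\fg'$, counted with multiplicity, such that $\fs\approx\fs'$.
\end{theorem}

This is a counterpart of the theorem of Kimmerle, Lyons, Sandling and Teague \cite{KLST} that the character table of a finite group determines its composition factors.

\subsubsection{Remark}
Exceptions cannot be avoided. The case $m=0$ of (E1) occurs by \cite{RS}, and the general pair (E1) appears in the quantum correspondence of \cite{XZ}. The pairs (E3) occur for transcendental $\alpha,\alpha'$, since the two superalgebras are then conjugate under an automorphism of $\CC$. We do not prove here that every pair in the list occurs.

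\subsubsection{Recognition}
Let $U(G)$ be the common kernel of the simple $G$-modules, that is, the unipotent radical. Clearly $G$ and $G/U(G)$ have the same based ring. For the following, see Section \ref{sec-recognition}.

\begin{theorem}\label{thm-recognition}
Let $G$ be connected, and let $G'$ be any supergroup with $\Gr(G')\cong\Gr(G)$ as based rings. Then $G'$ is connected. Moreover:
\begin{enumerate}
\item if $G=GL(m|n)$ or $G=Q(n)$, then $G'/U(G')\cong G$;
\item if $\fg$ is simple, $G'$ is quasireductive and $U(G')=1$, then $\fg'$ is simple and $\fg'\approx\fg$.
\end{enumerate}
\end{theorem}

\subsection{What the ring does not determine}
Theorem \ref{thm-factors} cannot be strengthened to an isomorphism theorem, even for semisimple quasireductive superalgebras. Let $E\subset\CC^N$ be a subspace which lies in no coordinate hyperplane. In Section \ref{sec-matroids} we attach to $E$ a quasireductive subgroup $G_E\subset PQ(2)^N$ with $U(G_E)=1$.

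\begin{theorem}\label{thm-matroids}
The supergroups $G_E$ and $G_{E'}$ are isomorphic if and only if $E$ and $E'$ differ by permuting and rescaling the coordinates. The based rings $\Gr(G_E)$ and $\Gr(G_{E'})$ are isomorphic if and only if $E$ and $E'$ define isomorphic matroids.
\end{theorem}

In this family, therefore, the function $\rank F_\lambda$ of \cite{GSS} is a complete invariant of the based ring.

\subsection{Table of contents}
\tableofcontents

\subsection{List of notation}
\begin{itemize}
\item $\fa$, $C$, $V_\lambda$: see Sec.~\ref{sec-conventions}.
\item $D$, $\lambda_L$: see Sec.~\ref{sec-induction}.
\item $T_N$: see Sec.~\ref{sec-tori}.
\item $\ev_t$: see Sec.~\ref{sec-positive}.
\item $\Sigma(G)$: see Sec.~\ref{sec-similar}.
\item $Q$, $\iota(\fg)$: see Sec.~\ref{sec-lattices}.
\end{itemize}

\section{Preliminaries}

\subsection{Conventions}\label{sec-conventions}
Supergroups are affine algebraic supergroups over $\CC$, and modules are finite-dimensional. We describe a supergroup by its Harish-Chandra pair $(G_0,\fg)$, see \cite{Ma}. It is \emph{connected} if $G_0$ is connected, and \emph{quasireductive} if $G_0$ is reductive. Subgroups are closed. The quotient by a normal subgroup is again an affine algebraic supergroup \cite{Z}.

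Let $G$ be connected. Its connected normal subgroups correspond to those ideals of $\fg$ whose even part is the Lie algebra of a subgroup of $G_0$.

The torus $T$ maps isomorphically onto a maximal torus of the maximal reductive quotient of $G_0$, and $W$ is the Weyl group of that quotient. Set $\fa=\Hom(X,\RR)$, and let $C\subset\fa$ be the closed dominant chamber. The simple even $G_0$-modules are the $V_\lambda$ with $\lambda\in X$ dominant. Their characters form a basis of $\ZZ[X]^W$. We regard a character as a function on $\fa$, by $e^\mu(t)=e^{\mu(t)}$.

\subsection{Induced modules}\label{sec-induction}
For a $G_0$-module $V$ set $\Ind V=\mathcal U(\fg)\otimes_{\mathcal U(\fg_{\ol0})}V$. This is an exact functor to $G$-modules, and
\begin{equation}\label{eqn-ind}
M\otimes\Ind V\cong\Ind(\Res M\otimes V),\qquad \ch\Ind V=D\ch V,
\end{equation}
where $D:=\ch\bigwedge\fg_{\ol1}$. In particular, every element of $X$ is a weight of some simple $G$-module.

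For each simple $G$-module $L$, choose a dominant weight $\lambda_L$ such that $L$ has a $G_0$-submodule isomorphic to $V_{\lambda_L}$ up to parity. Then $L$ is a quotient of $\Ind V_{\lambda_L}$ up to parity. Hence, coefficientwise,
\begin{equation}\label{eqn-sandwich}
\ch V_{\lambda_L}\leq\ch L\leq D\ch V_{\lambda_L}.
\end{equation}
For $t\in C$ this gives $e^{\lambda_L(t)}\leq \ch L(t)\leq D(t)\dim V_{\lambda_L}\,e^{\lambda_L(t)}$. The dimension of $V_\lambda$ is polynomial in $\lambda$. Therefore, for fixed $t\in C$,
\begin{equation}\label{eqn-log}
\log\ch L(t)=\lambda_L(t)+O\bigl(\log(2+|\lambda_L|)\bigr),
\end{equation}
uniformly in $L$.

\subsection{Tori of normal subgroups}\label{sec-tori}
Let $N\subset G$ be a connected normal subgroup. Then $T_N:=T\cap N_0$ is a maximal torus of $N_0$, and $T/T_N$ is a maximal torus of $(G/N)_0$.

\begin{lemma}\label{lem-engel}
If $T_N$ acts trivially on a simple $G$-module $L$, then so does $N$.
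\end{lemma}
\begin{proof}
The image of $N_0$ in $GL(L)$ is connected and has trivial maximal torus, so it is unipotent. Thus $\fn_{\ol0}$ acts by nilpotent operators. So does $\fn_{\ol1}$, because $x^2=\frac12[x,x]$. Engel's theorem for Lie superalgebras \cite{K} gives $L^{\fn}\neq0$. Since $\fn$ is an ideal, $L^{\fn}$ is a submodule.
\end{proof}

\subsection{The element $\xi$}\label{sec-xi}
A basis element of order two in $\Gr(G)$ is the class of a one-dimensional module. The character group of $G_0$ is torsion-free, so $\xi$ is the only such element. It follows that any based isomorphism $\Gr(G)\to\Gr(G')$ preserves $\xi$, and so induces a based isomorphism $\Gr_+(G)\to\Gr_+(G')$.

\section{Positive homomorphisms}\label{sec-positive}

A homomorphism from a based ring to $\RR$ is \emph{positive} if it is positive on the basis. Each $t\in\fa$ gives a positive homomorphism $\ev_t:[M]\mapsto\ch M(t)$ of $\Gr_+(G)$. We show that there are no others. We then recover the linear structure of $\fa$ from (\ref{eqn-log}).

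\subsection{Reductive groups}
The following lemma is known, see \cite{B}. Positive homomorphisms of representation rings also appear in Handelman's work \cite{Ha}. We include a proof.

\begin{lemma}\label{lem-reductive}
Let $\chi:\ZZ[X]^W\to\RR$ be a ring homomorphism with $\chi(\ch V_\lambda)>0$ for all dominant $\lambda$. Then $\chi$ is evaluation at a point of $C$.
\end{lemma}
\begin{proof}
We may assume that $G_0$ is reductive. The homomorphism $\chi$ is evaluation at some $g\in T$. After conjugating by $W$, write $g=u\exp t$ with $t\in C$ and $u$ in the maximal compact subgroup of $T$. We must show that $u=1$.

Let $H$ be the centralizer of $t$ in $G_0$. Let $\Psi$ be the set of roots $\alpha$ with $\alpha(t)>0$, and let $\omega$ be their sum. If $\nu\in X$ is dominant for $H$, then $\nu+k\omega$ is dominant for $G_0$ when $k$ is large. The module $V_{\nu+k\omega}$ is a quotient of a parabolic Verma module, so coefficientwise
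\[
e^{-k\omega}\ch V_{\nu+k\omega}\leq\ch V^H_\nu\prod_{\alpha\in\Psi}(1-e^{-\alpha})^{-1}.
\]
By the Weyl character formula, equality holds in any given coefficient for large $k$. The right-hand side converges absolutely at $g$. Hence
\[
\lim_{k\to\infty}\omega(g)^{-k}\chi(\ch V_{\nu+k\omega})=c\,e^{\nu(t)}\ch V_\nu^H(u),
\]
where $c=\prod_{\alpha\in\Psi}(1-\alpha(g)^{-1})^{-1}\neq0$. For $\nu=0$ we get $\omega(u)^{-k}\to c/|c|$. Thus $\omega(u)=1$ and $c>0$. It follows that $\ch V^H_\nu(u)\geq0$ for every $\nu$.

Suppose that $u\neq1$. On a maximal compact subgroup of $H$ containing $u$, take a nonzero smooth class function $a\geq0$ with $a(x)=a(x^{-1})$. Choose its support so close to $1$ that $(a*a)(u)=0$. The expansion of $a*a$ in irreducible characters converges uniformly. Its coefficients are nonnegative, and the coefficient of the trivial character is positive. So $(a*a)(u)>0$, a contradiction.
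\end{proof}

\subsection{Supergroups}

\begin{proposition}\label{prop-positive}
Let $G$ be connected. Every positive homomorphism of $\Gr_+(G)$ is of the form $\ev_t$. One has $\ev_s=\ev_t$ if and only if $s\in Wt$.
\end{proposition}
\begin{proof}
Let $\chi$ be positive, and set $c=\chi(\Ind\CC)>0$. Define an additive map $\chi_0:\ZZ[X]^W\to\RR$ by $\chi_0(\ch V)=c^{-1}\chi(\Ind V)$. By (\ref{eqn-ind}),
\[
\chi_0(\ch M\cdot b)=\chi(M)\chi_0(b)
\]
for every $G$-module $M$ and every $b\in\ZZ[X]^W$. Taking $b=1$ gives $\chi=\chi_0\circ\ch$. Taking first $M=\Ind\CC$ and then $M=\Ind V$ gives
\[
c\,\chi_0(\ch V\cdot b)=\chi_0(D\ch V\cdot b)=c\,\chi_0(\ch V)\chi_0(b).
\]
So $\chi_0$ is a ring homomorphism, and Lemma \ref{lem-reductive} applies to it.

If $\chi=\ev_t$, then $\chi_0$ is evaluation at $t$. Since $\ZZ[X]^W$ separates the $W$-orbits in $\fa$, the second assertion follows.
\end{proof}

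\subsection{Proof of Theorem \ref{thm-characters}}
By Proposition \ref{prop-positive} there is a bijection $\sigma:C\to C'$ such that
\begin{equation}\label{eqn-sigma}
\ch L(t)=\ch\Phi(L)(\sigma t)\quad\text{for all simple $L$ and all }t\in C.
\end{equation}

\subsubsection{The map $\sigma$ is linear}
Choose $\gamma$ in the interior of $C'$ which is injective on $X'$. Let $\beta$ be the weight of $\bigwedge\fg'_{\ol1}$ on which $\gamma$ is largest. For a dominant $\nu\in X'$ put $M'=\Ind V'_\nu$. The weight of $M'$ on which $\gamma$ is largest is $\mu=\nu+\beta$.

Let $L'_k$ be a composition factor of $(M')^{\otimes k}$ having the weight $k\mu$. By (\ref{eqn-sandwich}),
\[
\gamma(k\mu-\lambda_{L'_k})\leq\gamma(\beta).
\]
On the other hand, $k\mu-\lambda_{L'_k}$ is a sum of $k$ elements $\mu-\eta$, where $\eta$ is a weight of $M'$. There are finitely many such elements, and $\gamma$ is positive on the nonzero ones. So only boundedly many summands are nonzero, and
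\[
\lambda_{L'_k}=k\mu+O(1).
\]
Choose a $G$-module $M$ with $\Phi[M]=[M']$, and let $L_k=\Phi^{-1}(L'_k)$. Up to parity, $L_k$ is a composition factor of $M^{\otimes k}$. Hence $|\lambda_{L_k}|=O(k)$. Now apply (\ref{eqn-log}) to both sides of (\ref{eqn-sigma}). We obtain
\[
\mu(\sigma t)=\lim_{k\to\infty}\frac{\lambda_{L_k}(t)}{k}\qquad(t\in C).
\]
Since $C$ spans $\fa$, the right-hand side is the restriction of a linear form on $\fa$. As $\nu$ varies, the weights $\mu$ span $X'\otimes\RR$. Thus $\sigma$ extends to a linear map $\fa\to\fa'$. The same holds for $\sigma^{-1}$, so this extension is an isomorphism.

\subsubsection{Characters and Weyl groups}
Both sides of (\ref{eqn-sigma}) are now sums of exponentials of linear forms in $t$, and they agree on an open set. Therefore $\varphi:=(\sigma^*)^{-1}$ carries the weights of $L$ to those of $\Phi(L)$, with their multiplicities. Every lattice point is a weight of a simple module, so $\varphi(X)=X'$.

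By Proposition \ref{prop-positive}, $\sigma$ carries $W$-orbits to $W'$-orbits. So for $w\in W$, the space $\fa$ is the union of the finitely many subspaces $\ker(\sigma w-w'\sigma)$ with $w'\in W'$. One of these is all of $\fa$. By symmetry, $\varphi W\varphi^{-1}=W'$.

\subsubsection{Ranks}
Let $G,G'$ be quasireductive. An extremal weight $\lambda$ of $L$ is its highest weight for some triangular decomposition. By \cite[Sections 3.2 and 4.1]{GSS},
\begin{equation}\label{eqn-clifford}
\dim L_\lambda=2^{\lceil\rank F_\lambda/2\rceil},\qquad L\cong\Pi L\iff\rank F_\lambda\text{ is odd}.
\end{equation}
These two facts determine $\rank F_\lambda$. The first involves only $\ch L$, and the second only the action of $\xi$. This completes the proof. \qed

\section{Normal subgroups}\label{sec-normal}

The restriction of a simple module to a normal subgroup need not be semisimple. We therefore pass from the based ring to a weaker invariant, which is inherited by both normal subgroups and quotients.

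\subsection{Similar supergroups}\label{sec-similar}
For connected $G$ set
\[
\Sigma(G)=\{\ch L/\dim L\ :\ L\text{ simple}\}\subset\QQ[X].
\]
We call $G$ and $G'$ \emph{similar} if some isomorphism $\varphi:X\to X'$ carries $\Sigma(G)$ onto $\Sigma(G')$. By Proposition \ref{prop-positive}, the common level sets in $\fa$ of the functions in $\Sigma(G)$ are the $W$-orbits. So any such $\varphi$ satisfies $\varphi W\varphi^{-1}=W'$, by the argument above.

\begin{lemma}\label{lem-restriction}
Let $N\subset G$ be a connected normal subgroup.
\begin{enumerate}
\item $\Sigma(N)$ consists of the restrictions to $T_N$ of the elements of $\Sigma(G)$.
\item $\Sigma(G/N)$ consists of the elements of $\Sigma(G)$ all of whose weights are trivial on $T_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be a simple $G$-module, and let $M_0\subset L$ be a simple $N$-submodule. The $N$-submodules $M_{k+1}=M_k+\fg M_k$ exhaust $L$. The action gives surjections of $N$-modules
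\[
(\fg/\fn)\otimes M_k\longrightarrow M_{k+1}/M_k,
\]
and $N$ acts trivially on $\fg/\fn$. By induction, every $N$-composition factor of $L$ is $M_0$ or $\Pi M_0$. Hence $\ch L/\dim L$ restricts to $\ch M_0/\dim M_0$.

Conversely, every simple $N$-module embeds in $\CC[N]$ up to parity. The latter is a quotient of $\CC[G]$, which is a union of finite-dimensional $G$-modules. So every simple $N$-module occurs in a simple $G$-module. This proves (1). Part (2) follows from Lemma \ref{lem-engel}.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $G,G'$ be similar, and let $N\subset G$ be a connected normal subgroup. There is a connected normal subgroup $N'\subset G'$ such that $N$ is similar to $N'$ and $G/N$ is similar to $G'/N'$.
\end{lemma}
\begin{proof}
Identify $T$ with $T'$ by means of $\varphi$. Consider the simple $G'$-modules on which $T_N$ acts trivially, and let $N'$ be the identity component of their common kernel. By Lemma \ref{lem-restriction}(2), their weights are the weights of the simple $G/N$-modules. These are all the characters of $T/T_N$. So the common kernel meets $T$ exactly in $T_N$. Since $T_N$ is connected, $T_{N'}=T_N$. Now apply Lemma \ref{lem-restriction} to both $N$ and $N'$.
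\end{proof}

\subsection{Supergroups without normal subgroups}

\begin{lemma}\label{lem-simple}
Suppose that the only connected normal subgroups of a connected supergroup $G$ are $1$ and $G$. Then $\fg$ is abelian or simple.
\end{lemma}
\begin{proof}
Assume that $\fg$ is not abelian, and let $\fs$ be a minimal nonzero ideal. The center of $\fg$ and the centralizer of $\fs$ are the Lie superalgebras of normal subgroups. So the center is zero, and hence so is the centralizer. Thus $\fs$ is not abelian and $\fg\subset\Der\fs$.

The kernel of the action of $G$ on $\fg/\fs$ has a Lie superalgebra containing $\fs$, so this kernel is $G$. Therefore $[\fg,\fg]\subset\fs$. It follows that $\fg_{\ol0}+\fs$ is the Lie superalgebra of a normal subgroup, whence $\fg=\fg_{\ol0}+\fs$.

The solvable radical of $\fs$ is $G_0$-stable. It is therefore an ideal of $\fg$, and so it is zero. A minimal ideal of $\fs$ is then perfect, so it is stable under all derivations of $\fs$. Hence $\fs$ is simple.

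For each $\fs$ in Kac's classification \cite{K}, the image of $\fs_{\ol0}$ in $\mathfrak{gl}(\fs)$ is spanned by a semisimple Lie algebra, an ideal of nilpotent operators, and at most one semisimple operator with integer eigenvalues. It is therefore algebraic. So $\fs$ is the Lie superalgebra of a connected normal subgroup of $G$, and $\fs=\fg$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-factors}}
By Theorem \ref{thm-characters}, $G$ and $G'$ are similar. We prove the assertion for all similar pairs, by induction on $\dim\fg+\dim\fg'$.

Suppose that one of the supergroups, say $G$, has a connected normal subgroup $N\neq1,G$. Take $N'$ as in Lemma \ref{lem-transfer}. The induction hypothesis applies to $(N,N')$ and to $(G/N,G'/N')$, and the Jordan--H\"older theorem gives the result.

Otherwise each of $\fg,\fg'$ is abelian or simple, by Lemma \ref{lem-simple}. The Weyl group is trivial in the first case. It is nontrivial in the second, by the table below. So either both superalgebras are abelian or both are simple. The last case is Proposition \ref{prop-simple}. \qed

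\section{Simple Lie superalgebras}\label{sec-simple}

\begin{proposition}\label{prop-simple}
If $G,G'$ are similar and $\fg,\fg'$ are simple, then $\fg\approx\fg'$.
\end{proposition}

The proof occupies this section. It uses only the sets of weights of simple modules. We write $\spe_n$ for the simple periplectic superalgebra with even part $\fsl_n$.

\subsection{Weyl groups and root lattices}\label{sec-lattices}
Let $Q\subset X$ be the root lattice of $\fg$. The adjoint module is simple and has the weight $0$. So $Q$ is generated by the differences of two weights of the same simple module. Therefore $\varphi(Q)=Q'$.

The following is Kac's list \cite{K}, together with the type of the reflection group $W$ on $Q\otimes\RR$. The symbol $T_1$ indicates a fixed line. We do not distinguish $B_r$ from $C_r$, and we use $B_1=A_1$, $D_2=A_1A_1$ and $D_3=A_3$.
\[
\renewcommand{\arraystretch}{1.25}
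\begin{array}{l|l}
\fg & W\\ \hline
\text{simple Lie algebras} & \text{irreducible}\\
\psq_n,\ \spe_n\ (n\geq3);\ \ S(n),\ \widetilde S(n)\ (n\geq4) & A_{n-1}\\
\osp(1|2r)\ (r\geq1);\ \ H(2r+1)\ (r\geq2) & B_r\\
H(2r)\ (r\geq3) & D_r\\ \hline
\fsl(n|1)\ (n\geq2);\ \ W(n)\ (n\geq3) & A_{n-1}T_1\\
\osp(2|2r)\ (r\geq2) & B_rT_1\\
\fsl(m|n)\ (m>n\geq2) & A_{m-1}A_{n-1}T_1\\ \hline
\psl(n|n)\ (n\geq2) & A_{n-1}A_{n-1}\\
\osp(2m+1|2n)\ (m,n\geq1) & B_mB_n\\
\osp(2m|2n)\ (m\geq2,\ n\geq 1,\ (m,n)\neq(2,1)) & D_mB_n\\
G(3),\ \ F(4),\ \ D(2,1;\alpha) & G_2A_1,\ \ B_3A_1,\ \ A_1A_1A_1
\end{array}
\]
Here $\widetilde S(n)$ is defined for even $n$ only.

When there is no fixed line, consider the sublattice of $Q$ generated by the vectors which are negated by some reflection of $W$. Let $\iota(\fg)$ be its index in $Q$. Then $\iota(\fg)=\iota(\fg')$. From the root systems one finds:
\begin{itemize}
\item $\iota=1$ for Lie algebras, $\psq_n$, $\osp(2m+1|2n)$ and $H(2r+1)$;
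\item $\iota=2$ for $H(2r)$, $\psl(2|2)$ and $F(4)$;
\item $\iota=n$ for $S(n)$ and $\widetilde S(n)$;
\item $\iota=n/\gcd(n,2)$ for $\spe_n$.
\end{itemize}
In particular, $\iota$ separates $\psl(2|2)$ from $\osp(3|2)$, and it separates $F(4)$ from $\osp(7|2)$ and $\osp(3|6)$.

If $W$ acts irreducibly, then $\varphi$ preserves the invariant inner product up to a scalar. This separates $\mathfrak{sp}_{2r}$, $r\geq3$, from the other superalgebras of type $B_r$. Indeed, its root lattice has $2r(r-1)$ shortest vectors, while the others have root lattice $\ZZ^r$.

Apart from (E1) and (E2), the following pairs remain:
\begin{enumerate}
\item[(a)] $\fsl_n$ and $\psq_n$, with $n\geq3$;
\item[(b)] $\spe_n$ and $S(n)$, with $n\geq5$ odd;
\item[(c)] $\fsl(n|1)$ and $W(n)$, with $n\geq3$;
\item[(d)] one of $\mathfrak{so}_{2r+1}$, $\osp(1|2r)$, and $H(2r+1)$, with $r\geq2$;
\item[(e)] $\spe_4$ and $H(6)$;
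\item[(f)] two members of the family $D(2,1;\alpha)$.
\end{enumerate}

In each case we identify the two root lattices in standard coordinates. In (a) and (b), $\varphi$ permutes the roots of $A_{n-1}$, so it is a permutation of the coordinates up to an overall sign.

The same holds in (c), where $Q=\ZZ^n$. After composing with a permutation, $\varphi$ acts by a sign on the fixed line and by a sign on its complement. These signs agree, because the reflection in $(1,\dots,1)$ does not preserve $\ZZ^n$ for $n\geq3$.

In (d) and (e), $\varphi$ is an orthogonal automorphism of a cubic lattice. In (f) it permutes the six even roots. So in these three cases it is a signed permutation.

\subsection{Strings of weights}
Write $\ft$ for the Lie algebra of $T$.

\begin{lemma}\label{lem-strings}
Let $\mu$ be a weight of a $G$-module $M$.
\begin{enumerate}
\item Let $\beta$ be a root. If neither of $\mu\pm\beta$ is a weight of $M$, then $\mu$ vanishes on $\ft\cap[\fg_\beta,\fg_{-\beta}]$.
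\item Let $\fg=H(n)$ with $n\geq5$. If $\mu_i\neq0$ and $j\neq i$, then the line $\mu+\ZZ\eps_j$ contains at least three weights of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), both $\fg_\beta$ and $\fg_{-\beta}$ annihilate $M_\mu$.

For (2), represent elements of $H(n)$ by Hamiltonians modulo constants. Let $p_k,q_k$ be odd Darboux coordinates of weights $\eps_k,-\eps_k$. Put
\[
h=p_iq_i,\qquad e_1=p_j,\quad e_2=p_jh,\qquad f_1=q_jh,\quad f_2=q_j.
\]
Then $[e_1,f_1]=\pm h$ and $[e_2,f_2]=\pm h$. All other brackets among these five elements vanish. The element $h$ acts by a nonzero scalar on $\bigoplus_kM_{\mu+k\eps_j}$. So this space is a nonzero module over the Clifford algebra of a nondegenerate form on the span of $e_1,e_2,f_1,f_2$. That algebra is simple, so $e_1e_2v\neq0$ for some weight vector $v$. The vectors $v$, $e_2v$ and $e_1e_2v$ have three different weights.
\end{proof}

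\subsection{Cases (a)--(e)}
In each case we give a simple module over the first superalgebra, with weights in $Q$. We show that its set of weights is not the set of weights of any module over the second. The arguments are unaffected by the possible choices of $\varphi$ found above. We write $\theta_i$ for the odd coordinates on which $W(n)$ and $S(n)$ act, and $\partial_i=\partial/\partial\theta_i$.

\subsubsection{Case (a)}
The $\fsl_n$-module $S^n\CC^n$ has the weight $\mu=(n-1,-1,\dots,-1)$. Neither of $\mu\pm(\eps_2-\eps_3)$ is a weight. In $\psq_n$, the bracket of the two odd root vectors of weights $\pm(\eps_2-\eps_3)$ is $E_{22}+E_{33}$. The value of $\mu$ on it is $-2$, contrary to Lemma \ref{lem-strings}(1).

\subsubsection{Case (b)}
The standard $\spe_n$-module has weights $\pm\eps_i$, which lie in $Q$ because $n$ is odd. Neither of $\eps_1\pm\eps_2$ is a weight. In $S(n)$ one has
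\[
[\partial_2,\ \theta_2(\theta_1\partial_1-\theta_3\partial_3)]=\theta_1\partial_1-\theta_3\partial_3.
\]
Since $\eps_1$ does not vanish on this element, Lemma \ref{lem-strings}(1) applies.

\subsubsection{Case (c)}
Take the positive odd roots of $\fsl(n|1)$ as the basis $\eps_1,\dots,\eps_n$ of $Q$. The adjoint module has weights $0$, $\pm\eps_i$ and $\eps_i-\eps_j$. So neither of $\eps_1-\eps_2\pm\eps_3$ is a weight. In $W(n)$ one has $[\partial_3,\theta_3\theta_1\partial_1]=\theta_1\partial_1$, and Lemma \ref{lem-strings}(1) applies again.

\subsubsection{Case (d)}
The standard module has only one weight on the line $\eps_1+\ZZ\eps_2$. This contradicts Lemma \ref{lem-strings}(2).

\subsubsection{Case (e)}
Use the coordinates of $\mathfrak{so}_6\cong\fsl_4$. The weights of the adjoint $\spe_4$-module are $0$, $\pm\eps_i$, $\pm\eps_i\pm\eps_j$, and the four vectors $(\pm1,\pm1,\pm1)$ with a fixed product of signs. Exactly two of them lie on the line $\eps_1+\eps_2+\ZZ\eps_3$. This contradicts Lemma \ref{lem-strings}(2).

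\subsection{Case (f)}
Describe $D(2,1;\alpha)$ by a triple $(s_1,s_2,s_3)$ of nonzero numbers with sum zero, taken up to scaling and permutation. The triple is proportional to a rational one exactly when $\alpha\in\QQ$. The roots are $\pm2\eps_i$ and $\pm\eps_1\pm\eps_2\pm\eps_3$. After renumbering the triple of $\fg'$ and composing with an element of $W$, we may assume that $\varphi$ is the identity.

Suppose that the triple of $\fg$ is rational. We may assume that $s_1,s_2>0>s_3$. Use the positive system given by the sum of the coordinates. Then $\beta=-\eps_1+\eps_2+\eps_3$ is a simple root, and $[\fg_\beta,\fg_{-\beta}]$ is spanned by an element $h_\beta$ with
\[
\lambda(h_\beta)=-s_1\lambda_1+s_2\lambda_2+s_3\lambda_3.
\]
Every $\lambda\in X$ with sufficiently large coordinates is the highest weight of some $\Ind V_\nu$. It is therefore the highest weight of a simple module $L$. If moreover $\lambda(h_\beta)=0$, then neither of $\lambda\pm\beta$ is a weight of $L$. Lemma \ref{lem-strings}(1), applied to $\fg'$, then gives $\lambda(h'_\beta)=0$.

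The plane $\lambda(h_\beta)=0$ is rational and meets the open positive octant, so these $\lambda$ span it. Hence the two triples are proportional, and $\fg\cong\fg'$. The same argument applies if the triple of $\fg'$ is rational. Otherwise we are in case (E3). This proves Proposition \ref{prop-simple}. \qed

\section{Recognition theorems}\label{sec-recognition}

We prove Theorem \ref{thm-recognition}. Let $\Phi:\Gr(G)\to\Gr(G')$ be a based isomorphism. It preserves $\xi$ by Section \ref{sec-xi}.

\subsection{Connectedness}
Let $L'$ be a simple representation of the component group of $G'$, and let $L=\Phi^{-1}(L')$. Only finitely many simple modules occur in the tensor powers of $L$. So the only weight of $L$ is $0$. By Lemma \ref{lem-engel}, $L$ is $\CC$ or $\Pi\CC$, and hence so is $L'$. Thus $G'$ is connected.

\subsection{The supergroups $GL(m|n)$ and $Q(n)$}
Let $V$ be the standard module, and put $V'=\Phi(V)$. By Theorem \ref{thm-characters}, the weights of $V'$ form a basis of $X'$. So the kernel $N$ of $V'$ meets $T'$ trivially. Every semisimple element of $G'_0$ is conjugate into $T'$, so $N_0$ is unipotent, and in particular connected. Lemma \ref{lem-engel} gives $N=U(G')$. We may therefore assume that $G'\subset GL(V')$.

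\subsubsection{}
Let $G=GL(m|n)$. Then $T'$ is the diagonal torus of $GL(V')$. So $\fg'$ is spanned by the diagonal matrices and some of the matrix units $E_{ij}$. The corresponding relation on indices is transitive, because $\fg'$ is a subalgebra. It is strongly connected, because $V'$ is simple. Hence $G'=GL(V')=GL(p|q)$ with $p+q=m+n$. Comparing Weyl groups gives $p!\,q!=m!\,n!$, so $\{p,q\}=\{m,n\}$.

\subsubsection{}
Let $G=Q(n)$. Then $V'\cong\Pi V'$ and $\dim V'=2n$, so $G'\subset Q(n)$ by Schur's lemma. The subgroup $G'_0\subset GL_n$ has rank $n$ and Weyl group $S_n$, so it equals $GL_n$. In particular, $G'$ is quasireductive.

By Theorem \ref{thm-characters}, some form $F'_\lambda$ has rank $n$. So $\fg'_{\ol1}\subset\mathfrak{gl}_n$ contains all diagonal matrices. Being $GL_n$-stable, it is all of $\mathfrak{gl}_n$. This proves (1).

\subsection{Simple superalgebras}
In the situation of (2), Theorem \ref{thm-factors} shows that $\fg'$ has exactly one non-abelian composition factor $\fs$, and that $\fs\approx\fg$. The relation $\approx$ preserves rank, so $\fs$ has rank $\dim T'$.

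The reductive algebra $\fg'_{\ol0}$ is isomorphic to the direct sum of the even parts of the composition factors. Hence $\fs_{\ol0}\cong\fg'_{\ol0}$, and all abelian composition factors are odd. In particular $\fs$ and $\fg$ are quasireductive. An abelian ideal of $\fg'$ is purely odd, so it acts trivially on all simple modules by Lemma \ref{lem-engel}. Since $U(G')=1$, the superalgebra $\fg'$ is semisimple.

By the description of semisimple Lie superalgebras \cite{K,Ch}, for some $k$ we have
\[
\fs\otimes\Lambda(k)\subset\fg'\subset\Der(\fs\otimes\Lambda(k)).
\]
Comparing even parts, either $k=0$, or $k=1$ and $\fs$ is a Lie algebra. Among the simple quasireductive superalgebras only $\psq_n$ has an odd outer derivation \cite{K}. So if $\fg'\neq\fs$, there are two possibilities.

The first is $\fg'=\mathfrak{pq}_n$ and $\fg=\psq_n$. Then $\rank F'_\lambda=n$ for a generic highest weight, whereas $\dim\fh_{\ol1}=n-1$.

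The second is $\fg'=\fs\otimes\Lambda(\theta)\rtimes\CC\partial_\theta$. Then $\rank F'_\lambda=2$ for $\lambda\neq0$. But $\fg$ is a Lie algebra or $\osp(1|2r)$, so $\fh_{\ol1}=0$.

Both possibilities contradict Theorem \ref{thm-characters}. \qed

\section{Supergroups attached to matroids}\label{sec-matroids}

\subsection{Construction}
Let $E\subset\CC^N$ be a subspace which lies in no coordinate hyperplane. For $S\subset\{1,\dots,N\}$ set
\[
E^S=\{e\in E:\ e_i=0\text{ for all }i\in S\},\qquad r(S)=\dim E/E^S.
\]
Then $r$ is the rank function of the matroid of $E$. Define
\[
\fs=\bigoplus_{i=1}^N\fsl_2\otimes\Lambda(\theta_i),\qquad \fg_E=\fs\rtimes E,
\]
where $E$ is odd and abelian, and $e\in E$ acts by $\sum e_i\partial_i$. Let $G_E$ be the corresponding supergroup with even part $PGL_2^N$. Since $\mathfrak{pq}_2\cong\fsl_2\otimes\Lambda(\theta)\rtimes\CC\partial_\theta$, it is a subgroup of $PQ(2)^N$.

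Each summand of $\fs$ is a simple $G_E$-module, and $\fs$ is faithful. Thus $U(G_E)=1$. These summands are non-abelian and are the only minimal ideals, so $\fg_E$ is semisimple.

\subsection{Simple modules}
Put $\fg=\fg_E$ and $\fg^S=\fs\rtimes E^S$. For a dominant weight $\lambda$ of $PGL_2^N$, let $S(\lambda)=\{i:\lambda_i\neq0\}$ and $r(\lambda)=r(S(\lambda))$.

If $S\supset S(\lambda)$, then $[\fg^S_{\ol1},\fg^S_{\ol1}]$ annihilates $V_\lambda$. So $V_\lambda$ is a $\fg^S$-module on which the odd part acts by zero. Set
\[
I_S(\lambda)=\Ind_{\fg^S}^{\fg}V_\lambda,\qquad L(\lambda)=I_{S(\lambda)}(\lambda).
\]

\begin{proposition}\label{prop-fusion}
The modules $L(\lambda)$ and $\Pi L(\lambda)$ are simple and pairwise non-isomorphic, and they exhaust the simple $G_E$-modules. One has $\rank F_\lambda=2r(\lambda)$ and
\[
[L(\lambda)][L(\mu)]=\sum_\nu\,[V_\lambda\otimes V_\mu:V_\nu]\,(1+\xi)^{r(\lambda)+r(\mu)-r(\nu)}\,[L(\nu)].
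\]
\end{proposition}
\begin{proof}
Let $h_i$ be the coroot of the $i$th copy of $\fsl_2$. The space $\fh_{\ol1}$ is the sum of the isotropic subspaces $E$ and $\bigoplus\CC h_i\theta_i$, and $F_\lambda(e,h_i\theta_i)=e_i\lambda(h_i)$. Thus $\rank F_\lambda=2r(\lambda)$.

As a $G_0$-module, $L(\lambda)$ is a sum of $2^{r(\lambda)}$ copies of $V_\lambda$, up to parity. So each of its composition factors has highest weight $\lambda$. By (\ref{eqn-clifford}) there is only one factor, and it is not $\Pi$-invariant. Simple modules are determined up to parity by their highest weights, so the first assertion follows.

Each $\fg^S$ is an ideal with odd abelian quotient. Induction in stages and the tensor identity therefore give
\begin{equation}\label{eqn-IS}
[I_S(\nu)]=(1+\xi)^{r(S)-r(\nu)}[L(\nu)].
\end{equation}
Now let $S=S(\lambda)$, $S'=S(\mu)$ and $\fp=\fg^S+\fg^{S'}$. The ideal $\fp$ has odd codimension
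\[
c=r(S)+r(S')-r(S\cup S').
\]
The PBW filtration shows that $[\Res_{\fp}L(\mu)]=(1+\xi)^c[\Ind_{\fg^{S'}}^{\fp}V_\mu]$. Since $\fg^S\cap\fg^{S'}=\fg^{S\cup S'}$, the restriction of the last module to $\fg^S$ is $\Ind_{\fg^{S\cup S'}}^{\fg^S}V_\mu$. Applying the tensor identity twice, we obtain
\[
[L(\lambda)][L(\mu)]=(1+\xi)^c\bigl[\Ind_{\fg^{S\cup S'}}^{\fg}(V_\lambda\otimes V_\mu)\bigr].
\]
The formula now follows from (\ref{eqn-IS}).
\end{proof}

\subsection{Proof of Theorem \ref{thm-matroids}}
By Proposition \ref{prop-fusion}, the based ring depends only on the matroid. Conversely, a based isomorphism gives a map $\varphi$ as in Theorem \ref{thm-characters}. This map matches the Weyl groups, so it is a signed permutation of the coordinates. It preserves $\rank F_\lambda=2r(\lambda)$, so the underlying permutation is an isomorphism of matroids.

Permuting and rescaling the $\theta_i$ gives isomorphic supergroups. Conversely, take an isomorphism $\fg_E\to\fg_{E'}$. After permuting the coordinates and applying an inner automorphism, we may assume that it is the identity on the even part. By Schur's lemma it multiplies $\fsl_2\theta_i$ by a scalar $c_i\neq 0$. It also carries $E$, which is the space of $\fg_{\ol0}$-invariants in the odd part, onto $E'$. If $e$ maps to $e'$, then compatibility with the bracket gives $c_ie'_i=e_i$. \qed

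\subsubsection{Example}
Take $N=4$ and let $E$ be a generic plane. Then $E$ corresponds to four distinct points of $\mathbb P^1$. Their cross-ratio, up to permutation of the points, is an invariant of $G_E$ which the based ring does not detect.

\subsubsection{Remark}
Mn\"ev's universality theorem, in the form given in \cite{L}, states the following. For every affine scheme $Y$ of finite type over $\ZZ$ there is a matroid whose space of realizations, modulo projective equivalence, is an open subset of some $Y\times\mathbb A^s$ projecting onto $Y$. By Theorem \ref{thm-matroids}, each such space parametrizes semisimple quasireductive supergroups with one and the same based ring, and each isomorphism class occurs at only finitely many points.

\begin{thebibliography}{KLST}

\bibitem[B]{B} P.~Biane, \emph{\'Equation de Choquet--Deny sur le dual d'un groupe compact}, Probab. Theory Related Fields \textbf{94} (1992).

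\bibitem[Ch]{Ch} S.-J.~Cheng, \emph{Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra \textbf{173} (1995).

\bibitem[G]{G} M.~Gorelik, \emph{On the character ring of a quasireductive Lie superalgebra}, arXiv:2203.04932.

\bibitem[GSS]{GSS} M.~Gorelik, V.~Serganova, A.~Sherman, \emph{On the Grothendieck ring of a quasireductive Lie superalgebra}, arXiv:2206.07709.

\bibitem[Ha]{Ha} D.~Handelman, \emph{Representation rings as invariants for compact groups and limit ratio theorems for them}, Internat. J. Math. \textbf{4} (1993).

\bibitem[K]{K} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977).

\bibitem[KLV]{KLV} D.~Kazhdan, M.~Larsen, Y.~Varshavsky, \emph{The Tannakian formalism and the Langlands conjectures}, Algebra Number Theory \textbf{8} (2014).

\bibitem[KLST]{KLST} W.~Kimmerle, R.~Lyons, R.~Sandling, D.~N.~Teague, \emph{Composition factors from the group ring and Artin's theorem on orders of simple groups}, Proc. London Math. Soc. \textbf{60} (1990).

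\bibitem[L]{L} L.~Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series \textbf{19}, AMS, 2003.

\bibitem[Ma]{Ma} A.~Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups \textbf{17} (2012).

\bibitem[Mc]{Mc} J.~R.~McMullen, \emph{On the dual object of a compact connected group}, Math. Z. \textbf{185} (1984).

\bibitem[RS]{RS} V.~Rittenberg, M.~Scheunert, \emph{A remarkable connection between the representations of the Lie superalgebras $osp(1,2n)$ and the Lie algebras $o(2n+1)$}, Comm. Math. Phys. \textbf{83} (1982).

\bibitem[SV]{SV} A.~N.~Sergeev, A.~P.~Veselov, \emph{Grothendieck rings of basic classical Lie superalgebras}, Ann. of Math. \textbf{173} (2011).

\bibitem[XZ]{XZ} Y.~Xu, R.~B.~Zhang, \emph{Quantum correspondences of affine Lie superalgebras}, Math. Res. Lett. \textbf{25} (2018).

\bibitem[Z]{Z} A.~N.~Zubkov, \emph{Affine quotients of supergroups}, Transform. Groups \textbf{14} (2009).

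\end{thebibliography}

\end{document}
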